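\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ep{\epsilon}
\def\mn{\medskip\noindent}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}

\title{Tracer Dynamics without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durrett and Fan \cite{DF} studied a one-dimensional long range biased voter model in which some of the type 1 cells carry a neutral label. Their main theorem says that the density of type 1 cells and the density of labeled cells converge jointly to the solution of a coupled pair of Wright-Fisher SPDEs. We give a short, self-contained proof of this theorem under the same hypotheses. The main change is in the proof that the limit is unique in law. Once the labeled density is multiplied by an exponential factor, the mixed moments solve linear equations that obey a maximum principle, so there is no need for a dual process or for local times. The proof of tightness uses one martingale for each density and one Fourier estimate.
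\end{abstract}

\noindent{\it MSC subject classifications.} 60K35, 60H15.

\noindent{\it Keywords.} Biased voter model, SPDE, scaling limit, moment equations, maximum principle.

\section{Introduction}

When a species invades new territory, or a tumor grows into the surrounding tissue, a few individuals near the front can become the ancestors of much of the later population. Hallatschek and Nelson \cite{HN08} studied this effect by marking some individuals with a neutral label and following their descendants. Durrett and Fan \cite{DF} found the scaling limit of such a labeled population in one dimension. The purpose of this note is to give a simpler proof of their result.

\subsection{The labeled biased voter model}

In the $n$th model each deme $w\in L_n^{-1}\ZZ$ contains $M_n$ cells. We write $x\sim y$ for two cells, and $w\sim w'$ for two demes, if the distance between the demes is $L_n^{-1}$. A cell has state $0$, $1$ or $1^*$, where the star is the label. Fix $\theta\in[0,\infty)$. For each ordered pair $x\sim y$ there are two Poisson processes, and all of these are independent.
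\begin{itemize}
\item At the arrivals of $P^{x,y}$, which has rate $r_n$, cell $x$ copies the state of $y$.
\item At the arrivals of $\tilde P^{x,y}$, which has rate $\theta R_n^{-1}$, cell $x$ copies the state of $y$ provided that this state is $1$ or $1^*$.
\end{itemize}
Let $\xi_t(x)$ be the indicator that $x$ has state $1$ or $1^*$, and let $\eta_t(x)$ be the indicator that it has state $1^*$. The averages of $\xi_t$ and $\eta_t$ over deme $w$ are denoted by $u^n_t(w)$ and $\ell^n_t(w)$, and are extended to $w\in\RR$ by linear interpolation.

We give $C_b(\RR)$ the topology of uniform convergence on compact sets. The pair $(u^n_t,\ell^n_t)$ always lies in the Polish subspace
$$
\cS=\{(f,g)\in C_b(\RR)\times C_b(\RR):\ 0\le g\le f\le 1\}.
$$

\subsection{The limit theorem}

The following is Theorem 4 of \cite{DF}, together with the uniqueness that is part of its meaning.

\begin{theorem}\label{main}
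Assume that $(u^n_0,\ell^n_0)\to(f_0,g_0)$ in $C_b(\RR)\times C_b(\RR)$, and that
\begin{enumerate}
\item[(a)] $\alpha_n= r_nM_n/L_n^2\to\alpha\in(0,\infty)$,
\item[(b)] $\beta_n= M_n/R_n\to\beta\in[0,\infty)$,
\item[(c)] $\gamma_n= r_n/L_n\to\gamma\in[0,\infty)$,
\item[(d)] $L_n\to\infty$ and $L_nR_n\to\infty$.
\end{enumerate}
Then the system
\begin{equation}\label{SPDE}
\begin{aligned}
\partial_t u&=\alpha\Delta u+2\theta\beta\,u(1-u)+|4\gamma\,\ell(1-u)|^{1/2}\,\dot W^0+|4\gamma\,(u-\ell)(1-u)|^{1/2}\,\dot W^1,\\
\partial_t \ell&=\alpha\Delta \ell+2\theta\beta\,\ell(1-u)+|4\gamma\,\ell(1-u)|^{1/2}\,\dot W^0+|4\gamma\,\ell(u-\ell)|^{1/2}\,\dot W^2,
\end{aligned}
\end{equation}
driven by three independent space-time white noises, has a weak solution with $(u_0,\ell_0)=(f_0,g_0)$. This solution is unique in law, and $(u^n,\ell^n)$ converges to it in distribution in $D([0,\infty),C_b(\RR)\times C_b(\RR))$.
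\end{theorem}

\noindent
As in \cite{DF}, solutions are densities. That is, a weak solution is a continuous adapted $\cS$-valued process, on some filtered space carrying the noises, for which \eqref{SPDE} holds after integration in time and against any $\phi\in C_c^\infty(\RR)$. Taking $\ell^n_0=0$ gives the limit theorem for the unlabeled model, which is Theorem 1 of \cite{DF}.

Put $\kappa=2\theta\beta$ and $(f,g)=\int fg\,dx$. We say that a continuous adapted $\cS$-valued process $(u,\ell)$ {\it solves the martingale problem} if, for $v,v'\in\{u,\ell\}$ and $\phi,\psi\in C_c^\infty(\RR)$,
\begin{equation}\label{MP1}
\cM^v_t(\phi)=(v_t-v_0,\phi)-\int_0^t\big[\alpha(v_s,\Delta\phi)+\kappa(v_s(1-u_s),\phi)\big]\,ds
\end{equation}
is a martingale, and
\begin{equation}\label{MP2}
\langle \cM^v(\phi),\cM^{v'}(\psi)\rangle_t=4\gamma\int_0^t(v_s\wedge v_s'-v_sv_s',\,\phi\psi)\,ds.
\end{equation}
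This is equivalent to \eqref{SPDE}; see Lemma \ref{noises}. The heart of Theorem \ref{main} is the next result, in which $\gamma=0$ is allowed.

\begin{lemma}\label{unique}
Two solutions of the martingale problem with the same initial distribution have the same law.
\end{lemma}

\noindent
{\it Why is this true?} Take $k$ points, evaluate either $1-u_t$ or $e^{-\kappa t}\ell_t$ at each, and form the expected product. This moment solves a heat equation with two extra terms. One compares it with moments that have an additional point. The other, which carries a delta function, compares it with moments that have a point removed. Now subtract the moments of two solutions, and look at the list of points where the difference is largest. None of the three terms can push the difference up there, so it can never become positive. In particular, only the sign of the singular term matters, and its size never has to be estimated.

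\subsection{Earlier work}

Mueller and Tribe \cite{MT95} proved that long range voter models converge to the Wright-Fisher SPDE. Their approach to tightness combines a Green's function representation, moment bounds, interpolation in time and Kolmogorov's criterion. It is used in \cite{DF}, and we use it too. Our version is shorter for two reasons. We do not split the noise into three martingales, and a single application of Parseval's identity takes the place of five random walk estimates. For later limit theorems see Fan \cite{Fan}, who works on graphs, and Gonz\'alez Casanova and Yang \cite{GY}, who allow general scalar coefficients and take uniqueness as a hypothesis.

Shiga \cite{Shiga88} proved uniqueness for the equation for $u$ alone by duality with branching Brownian motions that coalesce according to their intersection local times. This method was developed by Athreya and Tribe \cite{AT}, and more recently in \cite{BHN,BMS,KT}. To treat \eqref{SPDE}, Durrett and Fan order the dual particles and introduce new duality functions $F_k$, $k\ge1$. In the arXiv version of \cite{DF} the calculation is carried out for $F_1$. The printed formula for the higher moments appears to need modification: when $u\equiv\ell\equiv1$, $F_2$ is the number of dual particles minus one, whose mean is not constant if $\beta=0<\gamma$. Our argument treats all moments at once and does not use these functions.

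Several ingredients of Section \ref{sec:unique} are borrowed. Characterizing a population process by its moment equations goes back at least to Fleming and Viot \cite{FV}, and Chen and Fan \cite{CF} proved uniqueness for another singular hierarchy by a tree expansion. Our operators $\cB$ and $\cC_{ij}$ are the analytic counterparts of branching and coalescence in Shiga's dual, and applying It\^o's formula to products of smoothed densities is taken from \cite{AT,DF}. Penalizing a maximum and following it under approximation are standard devices in the theory of viscosity solutions \cite{CIL}, which Costantini and Kurtz \cite{CK} have applied to martingale problems. What we have not seen before is the discounting of $\ell$ that gives the moment equations of \eqref{SPDE} a maximum principle, and the use of that principle to avoid local times.

\subsection{Concluding remarks}

Section \ref{sec:AMP} shows that continuous subsequential limits of $(u^n,\ell^n)$ solve the martingale problem, and that this problem is equivalent to \eqref{SPDE}. Sections \ref{sec:green}--\ref{sec:moment} prove that the sequence is tight and that its limits are continuous. Lemma \ref{unique} is proved in Section \ref{sec:unique}, which can be read independently of the rest. Together these facts give Theorem \ref{main}.

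No result of \cite{DF} is used. Apart from basic stochastic calculus and weak convergence, we need two standard tools. Here $\|\cdot\|_p$ is the norm in $L^p(\P)$.

\mn
{\bf Burkholder's inequality} (\cite[Theorem 21.1]{Burk}; for continuous time see \cite[p.~527]{MT95}). If $Z$ is a c\`adl\`ag martingale with $Z_0=0$, predictable bracket $\langle Z\rangle_T\le a^2$, and jumps of size at most $b$, where $a$ and $b$ are constants, then for $p\ge2$
\begin{equation}\label{BDG}
\Big\|\sup_{t\le T}|Z_t|\Big\|_p\le C_p\,(a+b).
\end{equation}

\mn
{\bf Kolmogorov's criterion} (\cite[Corollary 16.9]{Kal}). Let $Z^n$ be continuous random fields on a compact rectangle in $\RR^2$ that vanish at a fixed point. If $\E|Z^n(P)-Z^n(Q)|^p\le C|P-Q|^{q}$ for all $n,P,Q$, with $p>0$ and $q>2$, then $(Z^n)$ is tight in the uniform topology.

\section{Approximate martingale problems}\label{sec:AMP}

We write $L,M,R,r$ without subscripts, and take $n$ so large that $L\ge1$ and $\alpha_n\ge\alpha/2$. Constants $C$ do not depend on $n$. Note that
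\begin{equation}\label{ML}
1/M=\gamma_n/(\alpha_nL)\le C/L.
\end{equation}
For functions on $L^{-1}\ZZ$ let
$$
(f,g)_n=\frac1L\sum_wf(w)g(w),\qquad \Delta_Lf(w)=L^2\sum_{w'\sim w}[f(w')-f(w)].
$$

\subsection{One equation for both densities}

\begin{lemma}\label{semi}
For $v\in\{u^n,\ell^n\}$ and each deme $w$,
\begin{align}
v_t(w)&=v_0(w)+\int_0^t(\alpha_n\Delta_Lv_s+b^v_s)(w)\,ds+N^v_t(w),\label{dyn}\\
b^v(w)&=\theta\beta_n\sum_{w'\sim w}[v(w')-u^n(w')v(w)],\nonumber
\end{align}
where $N^v(w)$ is a martingale with jumps of size at most $1/M$. Martingales at different demes have no common jumps and are orthogonal. For $v,v'\in\{u^n,\ell^n\}$ we have $d\langle N^v(w),N^{v'}(w)\rangle_t=L\,q^{v,v'}_t(w)\,dt$, where, up to an error of at most $2\theta/(LR)$,
\begin{equation}\label{q}
q^{v,v'}(w)=\gamma_n\sum_{w'\sim w}\big[(v\wedge v')(w)+(v\wedge v')(w')-v(w)v'(w')-v(w')v'(w)\big].
\end{equation}
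In particular $|b^v|\le C$ and $|q^{v,v'}|\le C$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'\in\{\xi,\eta\}$ be the indicators whose averages are $v,v'$. An arrival of $P^{x,y}$ changes $\sigma(x)$ by $\sigma(y)-\sigma(x)$. An arrival of $\tilde P^{x,y}$ changes it by
$$
\xi(y)[\sigma(y)-\sigma(x)]=\sigma(y)-\xi(y)\sigma(x).
$$
No other cell is affected. Multiply these changes by their rates, sum over the $M^2$ pairs with $x$ in deme $w$ and $y$ in deme $w'$, and divide by $M$. Summing over $w'\sim w$ gives the drift in \eqref{dyn}, and $N^v(w)$ is the compensated sum of the jumps.

The voter arrivals contribute $rM^{-2}\sum_{x,y}[\sigma(y)-\sigma(x)][\sigma'(y)-\sigma'(x)]$ to the derivative of the bracket. Since $\eta\le\xi$, the average of $\sigma\sigma'$ over a deme is $v\wedge v'$. Expanding the product therefore gives $L$ times the right side of \eqref{q}. The other arrivals contribute at most $M^{-2}\cdot2M^2\theta/R$.
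\end{proof}

From now on individual cells play no role, and $x,y$ denote spatial positions.

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
If a subsequence of $(u^n,\ell^n)$ converges in distribution in $D([0,\infty),\cS)$ to a continuous process $(u,\ell)$, then $(u,\ell)$ solves the martingale problem.
\end{lemma}

\begin{proof}
By Skorokhod's representation and the continuity of the limit, we may suppose that the convergence is almost sure and locally uniform in $(t,x)$. Let $v^n$ be one of the two densities and $v$ its limit. By \eqref{dyn} and summation by parts,
$$
(N^{v^n}_t,\phi)_n=(v^n_t-v^n_0,\phi)_n-\int_0^t\big[\alpha_n(v^n_s,\Delta_L\phi)_n+(b^{v^n}_s,\phi)_n\big]\,ds,
$$
which converges to $\cM^v_t(\phi)$. The bracket of two such martingales, with test functions $\phi$ and $\psi$, is the time integral of $(q,\phi\psi)_n$, with $q$ as in Lemma \ref{semi}. By \eqref{q}, (c) and (d), it converges to the right side of \eqref{MP2}.

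On bounded time intervals all of these quantities are bounded uniformly in $n$. Test the increments over $[s,t]$ of the martingales, and of their products minus their brackets, against a bounded continuous function of the densities at finitely many times $\le s$. The expectations are zero, and by bounded convergence they remain zero in the limit.
\end{proof}

\begin{lemma}\label{noises}
A weak solution of \eqref{SPDE} solves the martingale problem. Conversely, a solution of the martingale problem is a weak solution of \eqref{SPDE} on an enlarged probability space.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the $2\times3$ matrix of noise coefficients in \eqref{SPDE}. On $\cS$ we have
$$
\Sigma\Sigma^T=4\gamma\begin{pmatrix}u(1-u)&\ell(1-u)\\ \ell(1-u)&\ell(1-\ell)\end{pmatrix},
$$
which is the matrix in \eqref{MP2}. This proves the first claim.

The converse is the usual representation argument. By \eqref{MP2}, $\cM=(\cM^u,\cM^\ell)$ extends to a continuous orthogonal martingale measure with covariance $\Sigma\Sigma^Tdx\,dt$; see \cite[Chapter 2]{Walsh}. Let $\Sigma^+$ be the Moore-Penrose inverse, so that $\Pi=\Sigma^+\Sigma$ is an orthogonal projection and $\Sigma\Pi=\Sigma$. Take an independent triple $W'$ of white noises and set
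$$
dW=\Sigma^+\,d\cM+(I-\Pi)\,dW'.
$$
The two terms have covariance densities $\Pi$ and $I-\Pi$. Hence they are well defined, and by L\'evy's theorem $W$ is a triple of independent white noises. Finally $d\cM-\Sigma\,dW=(I-\Sigma\Sigma^+)\,d\cM$, which vanishes because $(I-\Sigma\Sigma^+)\Sigma=0$.
\end{proof}

\section{Green's function representation}\label{sec:green}

Let $v$ be either $u^n$ or $\ell^n$, and drop the superscript $v$ from $b$ and $N$. Let $X_t$ be the random walk on $L^{-1}\ZZ$ with generator $\alpha_n\Delta_L$ and $X_0=0$, so that $\E(X_t-X_s)^2=2\alpha_n|t-s|$. For a deme $x$ put
$$
G^{t,x}_s(w)=L\,\P(x+X_{t-s}=w)\quad\text{for }0\le s\le t,\qquad G^{t,x}_s=0\quad\text{for }s>t.
$$
On $[0,t]$ we have $(\partial_s+\alpha_n\Delta_L)G^{t,x}_s=0$. Integration by parts for $s\mapsto(v_s,G^{t,x}_s)_n$, using \eqref{dyn}, therefore gives $v=H+Y$, where
\begin{equation}\label{green}
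H_t(x)=\E\,v_0(x+X_t),\qquad Y_t(x)=\int_0^t(G^{t,x}_s,b_s)_n\,ds+\int_0^t(G^{t,x}_s,dN_s)_n.
\end{equation}
The sums over $w$ converge absolutely in $L^1$, since for fixed $n$ the jump rates are bounded and $\sup_sG_s^{t,x}(w)$ is summable. We will use the following estimate, which is proved in Section \ref{sec:moment}.

\begin{lemma}\label{moment}
For each $T$ there is a $C$ such that, for all $t,t'\le T$ and all demes $x,x'$,
$$
\|Y_t(x)-Y_{t'}(x')\|_{12}\le C\,(h^{1/5}+L^{-1}),\qquad\text{where }h=|t-t'|+|x-x'|.
$$
\end{lemma}

\section{Tightness}

\begin{theorem}\label{tight}
The sequence $(u^n,\ell^n)$ is tight in $D([0,\infty),\cS)$, and its subsequential limits are continuous.
\end{theorem}

\begin{proof}
For a function $F$ of $(t,x)$, let $\tilde F$ be the bilinear interpolation of its values on the grid $L^{-3}\ZZ_+\times L^{-1}\ZZ$. The process $(\tilde u^n,\tilde\ell^n)$ is continuous and $\cS$-valued. It is enough to show, for each of the two densities and on each rectangle $[0,T]\times[-K,K]$, that $\sup|v-\tilde v|\to0$ in probability and that $\tilde v=\tilde H+\tilde Y$ is tight in the uniform topology.

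\mn
{\bf Interpolation error.} Let $D_{j,w}$ be the supremum of $|v_t(w)-v_{jL^{-3}}(w)|$ over $jL^{-3}\le t\le(j+1)L^{-3}$. During this interval the drift in \eqref{dyn} contributes at most $CL^2\cdot L^{-3}$, and the bracket of $N(w)$ grows by at most $CL\cdot L^{-3}$. So $\|D_{j,w}\|_{12}\le C/L$ by \eqref{BDG} and \eqref{ML}. On the rectangle $|v-\tilde v|\le2\max D_{j,w}$, where the maximum is over at most $CL^4$ pairs $(j,w)$. Hence
$$
\E\sup|v-\tilde v|^{12}\le CL^4\cdot L^{-12}\to0.
$$

\mn
{\bf Initial term.} The formula for $H$ in \eqref{green} makes sense for all real $x$, and
$$
|H_t(x)-H_{t'}(x')|\le\E|v_0(x+X_t)-v_0(x'+X_{t'})|.
$$
The initial densities take values in $[0,1]$ and converge locally uniformly, so they are equicontinuous on compact sets. Chebyshev's inequality, applied to $X_t$ and $X_t-X_{t'}$, now shows that the functions $H$ are equicontinuous on compact sets as well. Consequently $\tilde H-H\to0$ locally uniformly, and the sequence $\tilde H$ is relatively compact.

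\mn
{\bf Remaining term.} Distinct grid points have $h\ge L^{-3}$, and so $L^{-1}\le h^{1/5}$. Lemma \ref{moment}, with $T+1$ in place of $T$, therefore gives
\begin{equation}\label{holder}
\|\tilde Y_t(x)-\tilde Y_{t'}(x')\|_{12}\le Ch^{1/5}
\end{equation}
at grid points. Linear interpolation in one variable preserves such a bound up to a factor of 3. Indeed, within a mesh interval of length $\delta$ we have $(h/\delta)\delta^{1/5}\le h^{1/5}$, and any other interval can be cut at its first and last grid points. Changing one variable at a time, we obtain \eqref{holder} on the whole rectangle. Since $\tilde Y_0=0$ and $12/5>2$, Kolmogorov's criterion shows that $\tilde Y$ is tight.
\end{proof}

\section{Proof of Lemma \ref{moment}}\label{sec:moment}

Since $|Y|=|v-H|\le1$, we may assume that $0<h\le1$. Suppose that $t'=t+\tau$ with $\tau\ge0$, and let $g=G^{t,x}-G^{t',x'}$. We will show that
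\begin{equation}\label{kernel}
I_2:=\int_0^T(g_s^2,1)_n\,ds\le Ch^{1/2},\qquad I_1:=\int_0^T(|g_s|,1)_n\,ds\le Ch^{1/5}.
\end{equation}
This is enough. The drift part of $Y_t(x)-Y_{t'}(x')$ is at most $CI_1$ in absolute value. The other part is the value at time $T$ of the martingale $\int_0^\cdot(g_s,dN_s)_n$. By Lemma \ref{semi}, this martingale has bracket at most $CI_2$ and, since $|g|\le L$, jumps at most $1/M$. By \eqref{BDG} and \eqref{ML} its $L^{12}$ norm is at most $C(h^{1/4}+L^{-1})$.

To bound $I_2$, note that $\E e^{i\zeta X_s}=e^{-s\lambda}$, where $\lambda=2\alpha_nL^2(1-\cos(\zeta/L))$. For $|\zeta|\le\pi L$ we have $\zeta^2/C\le\lambda\le C\zeta^2$. Apply Parseval's identity, and integrate over $s\in(t,t']$ and $s\in[0,t]$ separately, to get
$$
I_2\le\frac1{2\pi}\int_{-\pi L}^{\pi L}\frac{(1-e^{-2\tau\lambda})+|1-e^{-\tau\lambda+i\zeta(x'-x)}|^2}{2\lambda}\,d\zeta
\le C\int_\RR\frac{1\wedge h\zeta^2}{\zeta^2}\,d\zeta=4Ch^{1/2}.
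$$
The second inequality uses $\tau\le h$ and $|x-x'|^2\le h$.

To bound $I_1$, let $J\ge1$. Use the Cauchy-Schwarz inequality for the demes with $|w-x|\le J+1$. The other demes are at distance more than $J$ from both $x$ and $x'$, so Chebyshev's inequality applies to them. This gives
$$
I_1\le C(JI_2)^{1/2}+2T\sup_{s\le T}\P(|X_s|>J)\le C(J^{1/2}h^{1/4}+J^{-2}).
$$
The choice $J=h^{-1/10}$ completes the proof of \eqref{kernel}. \qed

\section{Proof of Lemma \ref{unique}}\label{sec:unique}

\subsection{Moment equations}

Let $(u,\ell)$ solve the martingale problem, and change variables to
$$
z^0_t=1-u_t,\qquad z^1_t=e^{-\kappa t}\ell_t.
$$
Both take values in $[0,1]$, and the exponential factor makes their drifts have the same form. By \eqref{MP1} and \eqref{MP2}, for $a,b\in\{0,1\}$,
\begin{align}
d(z^a_t,\phi)&=\big[\alpha(z^a_t,\Delta\phi)+\kappa(z^0_tz^a_t-z^a_t,\phi)\big]\,dt+d(\text{martingale}),\label{z1}\\
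d\langle(z^a,\phi),(z^b,\psi)\rangle_t&=4\gamma\,(c_{ab}(t)z^a_t-z^a_tz^b_t,\,\phi\psi)\,dt,\label{z2}
\end{align}
where $c_{00}=1$, $c_{11}=e^{-\kappa t}$ and $c_{01}=c_{10}=0$. All that we will need about these coefficients is that $0\le c_{ab}\le1$.

A {\it sample} is a list $A=(a,x)$ of $k\ge1$ types $a_i\in\{0,1\}$ and positions $x_i\in\RR$, where repeated positions are allowed. Its moment is
$$
m(t,A)=\E\prod_{i=1}^kz^{a_i}_t(x_i).
$$
This lies in $[0,1]$, and for each $a$ it is continuous in $(t,x)$. Let $A^{+i}$ be $A$ with a new entry of type $0$ at position $x_i$ appended. For $k\ge2$, let $A^{-j}$ be $A$ with its $j$th entry deleted. For a function $f$ of time and samples, and $i<j$, define
$$
\cB f(t,A)=\kappa\sum_{i=1}^k\big[f(t,A^{+i})-f(t,A)\big],\qquad
\cC_{ij}f(t,A)=c_{a_ia_j}(t)f(t,A^{-j})-f(t,A).
$$

Let $\rho_\ep$ be a smooth probability density supported in $[-\ep,\ep]$, and put $\Phi_\ep(x)=\prod_i\rho_\ep(x_i)$. For fixed $a$, write $f^\ep$ for the convolution of $f(t,a,\cdot)$ with $\Phi_\ep$. Then
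$$
m^\ep(t,a,x)=\E\prod_{i=1}^k\big(z^{a_i}_t,\rho_\ep(x_i-\cdot)\big).
$$
Apply It\^o's formula to this product of bounded semimartingales and take expectations. The drift \eqref{z1} of each factor and the bracket \eqref{z2} of each pair give
\begin{equation}\label{hier}
(\partial_t-\alpha\Delta)m^\ep=(\cB m)^\ep+4\gamma\sum_{i<j}\int_{\{y_j=y_i\}}\cC_{ij}m(t,a,y)\,\Phi_\ep(x-y)\prod_{l\ne j}dy_l,
\end{equation}
where $\Delta$ is the Laplacian in $x\in\RR^k$. The equation holds in the classical sense, since $m^\ep$ is smooth in $x$, and $\Delta m^\ep$ and the right side are continuous in $(t,x)$.

\subsection{A maximum principle}

\begin{lemma}\label{maxp}
Let $d(t,A)$ be bounded uniformly over all times and samples, and continuous in $(t,x)$ for each $a$. If $d(0,\cdot)=0$ and $d$ satisfies \eqref{hier} for all $a$ and $\ep$, then $d\le0$.
\end{lemma}

\begin{proof}
We use the penalty
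$$
V(t,A)=e^{(2\alpha+\kappa+1)t}\sum_{i=1}^k(1+x_i^2),
$$
which satisfies
\begin{equation}\label{V}
(\partial_t-\alpha\Delta)V\ge(\kappa+1)V,\qquad \cB V=\kappa V,\qquad V(t,A^{-j})<V(t,A).
\end{equation}
Suppose that $d$ takes a positive value at some time in $[0,T]$. Then so does $F=d-\delta V$, for a small enough $\delta>0$. Since $d$ is bounded and $V\ge k+|x|^2$, both $k$ and $x$ are bounded on the set where $F>0$. Hence $F$ attains a positive maximum over all $t\le T$ and all samples of all sizes.

\mn
{\bf Signs at a maximum.} Let $(t,A)$ be any maximizer. Then $d(t,A)>0$, so $t>0$. Comparing $A$ with the samples $A^{+i}$ gives $\cB F(t,A)\le0$, that is,
\begin{equation}\label{sign1}
\cB d(t,A)\le\delta\kappa V(t,A).
\end{equation}
Comparing $A$ with $A^{-j}$, and using the last part of \eqref{V}, gives $d(t,A^{-j})<d(t,A)$. Since $d(t,A)>0$ and $0\le c_{ab}\le1$, it follows that
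\begin{equation}\label{sign2}
\cC_{ij}d(t,A)<0\qquad\text{for all }i<j.
\end{equation}

\mn
{\bf Smoothing.} Fix the type vector $a$ of a maximizer. Let $(t_\ep,x_\ep)$ maximize $d^\ep-\delta V$ over $[0,T]\times\RR^k$, for this $a$. The functions $d^\ep$ are uniformly bounded and converge to $d$ locally uniformly. So the points $(t_\ep,x_\ep)$ stay bounded, and along a sequence $\ep\to0$ they converge to a point $(t_*,x_*)$ for which $(t_*,a,x_*)$ maximizes $F$.

The inequalities \eqref{sign2} are strict, so by continuity they hold in a neighborhood of $(t_*,x_*)$. The integrals in \eqref{hier} at $(t_\ep,x_\ep)$ involve only points $y$ with $\max_l|y_l-x_{\ep,l}|\le\ep$. For small $\ep$ they are therefore all $\le0$. Also $t_\ep>0$ for small $\ep$, so at $(t_\ep,x_\ep)$ the function $d^\ep-\delta V$ has time derivative $\ge0$ and Laplacian $\le0$. Thus, at this point,
$$
\delta(\kappa+1)V\ \le\ \delta(\partial_t-\alpha\Delta)V\ \le\ (\partial_t-\alpha\Delta)d^\ep\ \le\ (\cB d)^\ep.
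$$
Let $\ep\to0$ and use the continuity of $\cB d$. This gives $\delta(\kappa+1)V\le\cB d$ at $(t_*,a,x_*)$, which contradicts \eqref{sign1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Let $m$ and $m'$ be the moments of two solutions with the same initial distribution. Since \eqref{hier} is linear, Lemma \ref{maxp} applies to $m-m'$ and to $m'-m$, so $m=m'$. The joint law of finitely many bounded random variables is determined by their mixed moments. Hence, for each $t$, the two solutions give the same law to $(u_t,\ell_t)\in\cS$.

The extension to several times is the usual one (compare \cite[Theorem 4.4.2]{EK}). Suppose that the joint laws at times $t_1<\dots<t_j$ agree. Let $\Psi$ be a bounded positive measurable function of the states at these times, with mean 1. Weight each probability measure by $\Psi$ and restart the process at time $t_j$. This produces two solutions of the martingale problem with the same initial distribution, so they have the same law at time $t_{j+1}-t_j$. Since $\Psi$ was arbitrary, the joint laws at $t_1,\dots,t_{j+1}$ agree. By induction all finite dimensional distributions agree.
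\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{tight}, every subsequence of $(u^n,\ell^n)$ has a further subsequence that converges in distribution to a continuous process starting from $(f_0,g_0)$. By Lemma \ref{limit} this process solves the martingale problem, and by Lemma \ref{unique} its law does not depend on the subsequence. So the whole sequence converges. By Lemmas \ref{noises} and \ref{unique}, the limit is a weak solution of \eqref{SPDE}, and every weak solution starting from $(f_0,g_0)$ has the same law.
\end{proof}

\end{document}
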